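# Mean stress and energy exchange for rogue waves in coupled phononic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study modulated waves in a nonlinear lattice with axial and rotational degrees of freedom. Miyazawa, Chong, Kevrekidis and Yang formally reduced this lattice to coupled nonlinear Schrödinger equations, and observed an energy transfer in its rogue waves that their reduction misses. We show that on a nonzero background the equations need an additional mean-stress term. We prove error bounds for the corrected system, for any number of components, any carrier wave number in $(0,\pi]$, and localized, periodic or rogue wave envelopes. We then find all two-component lattices whose local reduction is the Manakov system. For these, the corrected system is solved by a unitary rotation of Manakov solutions, and the energy exchange obeys a closed ordinary differential equation. Its solution matches the size and timing of the reported transfer without fitting. It also shows that a purely axial wave can focus into a purely rotational rogue wave, and that a small static preload suppresses the transfer.

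## I. Introduction

A rogue wave is a brief, localized event that rises well above the surrounding wave field. Its standard model is the Peregrine solution [1] of the focusing nonlinear Schrödinger equation (NLSE), which reaches three times the background amplitude. Vector versions exist in the Manakov system [2,3]. In mechanics, rogue waves have been studied in Fermi–Pasta–Ulam–Tsingou (FPUT) chains by formal asymptotics and simulation [4,5]. They were recently produced in an experiment [6].

Miyazawa, Chong, Kevrekidis and Yang [7] considered chains whose particles both translate and rotate. They formally derived coupled NLSEs and compared their solutions with lattice simulations. Solitons agreed closely. For a rogue wave, however, the rotational peak was twice the predicted height, and energy moved recurrently between the two channels. The Manakov system that they used forbids such a transfer. They suggested that the nonlinear coupling terms were responsible, but gave no quantitative theory.

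The rigorous results known to us do not cover this situation. Schneider [8] justified the NLSE for localized packets in the scalar FPUT chain, where the quadratic force is resonant at wave number zero. Polyatomic chains were treated in Ref. [9]. On a nonzero background, Su [10] treated water waves. Schneider and Thorin [11,12] treated the cubic Klein–Gordon equation, leaving quadratic terms and resonances for later work. All of these results have a scalar envelope.

Here we derive the envelope equation of the coupled lattice on a background and prove its validity (Theorem 1). It differs from the system of Ref. [7] at leading order. We use it to construct lattice rogue waves over times of order $\epsilon^{-2}\log(1/\epsilon)$, where $\epsilon$ is the amplitude (Theorem 2), and to obtain the law of energy exchange (Theorem 3). The main tool is an explicit lattice analogue of Gardner's transformation [13], which reduces the quadratic force to cubic size.

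Section II describes the model and Sec. III gives the envelope equation and error bound. Sections IV and V treat localized and rogue wave data. Section VI analyzes the energy exchange and Sec. VII concludes. The appendices prove Theorem 1.

## II. Physical set-up and mathematical model

Let $u_n\in\mathbb R^d$ collect the degrees of freedom of particle $n$, scaled to unit inertia. For $d=2$, the first component is axial and the second rotational. The equations of motion are
$$
\ddot u_n=\nabla V(r_{n-1})-\nabla V(r_n),\qquad r_n=u_n-u_{n+1}. \tag{1}
$$
The potential is real analytic near zero, with $\nabla V(r)=r+F(r)$ and
$$
F(r)=\epsilon^2Kr+\tfrac12Q(r,r)+\tfrac16W(r,r,r)+O(|r|^4). \tag{2}
$$
The tensors $K,Q,W$ are real and fully symmetric, and are extended multilinearly to complex vectors. The nonlinear terms do not depend on $\epsilon$.

Thus the linear stiffnesses of the channels agree up to $O(\epsilon^2)$, so that all components can share one carrier wave. This includes the lattices simulated in Ref. [7], after the potential is divided by its coefficient $\alpha_{11}$ and time is rescaled.

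We combine strains and velocities into one field on $\frac12\mathbb Z$ by setting $w(n)=r_n$ and $w(n-\frac12)=\dot u_n$. Let
$$
Df(x)=f(x+\tfrac12)-f(x-\tfrac12),\qquad \sigma=e^{2\pi ix},\qquad \chi=\tfrac12(1+\sigma).
$$
Then $\chi$ is the indicator of the integer sites, and Eq. (1) becomes
$$
\operatorname{Res}(w):=\partial_tw+Dw+D\chi F(w)=0. \tag{3}
$$

## III. Multiple-scale expansion

### A. The envelope equation

Fix $k\in(0,\pi]$ and put
$$
\omega=2\sin\tfrac k2,\qquad \lambda=\cos\tfrac k2,\qquad b=(1-\lambda^2)^{-1},
$$
$$
E=e^{i(\omega t-kx)},\qquad \xi=\epsilon(x-\lambda t),\qquad \tau=\tfrac14\omega\epsilon^2t .
$$
Envelopes belong to the algebra $X^s$ of Fourier transforms of measures,
$$
f(\xi)=\int e^{i\eta\xi}\,d\hat f(\eta),\qquad \|f\|_s=\int(1+|\eta|)^s\,d|\hat f|<\infty .
$$
It contains constants, smooth periodic functions and the Sobolev space $H^{s+1}(\mathbb R)$. Such spaces have been used for nondecaying data in fluid mechanics [14]. The spatial mean of $f$ is $\langle f\rangle=\hat f(\{0\})$, and we write $\Pi f=f-\langle f\rangle$.

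We first argue formally, with the ansatz
$$
r_n=\epsilon(AE+\mathrm{c.c.})+\epsilon^2\big[m+(A_2E^2+\mathrm{c.c.})\big]+\cdots .
$$
Order $\epsilon^2E^2$ gives $A_2=\frac12(b-1)Q(A,A)$. Order $\epsilon^4E^0$ gives $\partial_\xi^2[m+bQ(A,\bar A)]=0$, which determines $m$ only up to a function of time. That function is fixed because Eq. (1) conserves the mean strain. If the mean strain, or preload, is $\epsilon^2p$, then $m=p-b\,\Pi Q(A,\bar A)$. Order $\epsilon^3E$ now gives
$$
iA_\tau+\tfrac12A_{\xi\xi}+\mathcal N(A)+S(\rho)A=0,\qquad \rho=\langle AA^\dagger\rangle, \tag{4}
$$
where
$$
\mathcal N(A)=W(A,A,\bar A)+(b-1)Q(\bar A,Q(A,A))-2b\,Q(A,Q(A,\bar A)),
$$
$$
S(\rho)=2K+2Q(p+b\,Q{:}\rho,\ \cdot\,),\qquad (Q{:}\rho)_i=\textstyle\sum_{j,l}Q_{ijl}\rho_{jl}.
$$
The matrix $S$ is real and symmetric. Equation (4) is locally well posed in $X^s$, since the Schrödinger group is isometric on this algebra.

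The term $\mathcal N$ has the local form considered in Ref. [7]. The additional term, containing $Q{:}\rho$, comes from the mean stress that the background exerts on the chain. Mean terms are known in modulation equations for water waves [15]. For $d=1$ the present one only shifts the frequency, but for $d\ge2$ it mixes the components.

An elementary check shows that this term is needed. The exact mode $r_n=(-1)^nr(t)$ obeys $\ddot r=-2[\nabla V(r)-\nabla V(-r)]$, which does not involve $Q$. For $k=\pi$, $p=0$ and uniform $A$, the tensor $Q$ cancels from Eq. (4) only when the mean-stress term is kept.

### B. Error bound

We initialize the lattice with the leading-order wave alone, without correction terms:
$$
\begin{aligned}
u_n(0)&=-\epsilon^2np+\epsilon\big[\check A(\epsilon n)e^{-ikn}+\mathrm{c.c.}\big],\\
\dot u_n(0)&=\epsilon\big[i\omega\check A(\epsilon n)e^{-ikn}+\mathrm{c.c.}\big],
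\end{aligned}
\qquad \check A=\frac{A(\cdot,0)}{1-e^{-ik}}. \tag{5}
$$
Such data radiate sound, whose effect depends on the long-wave content of $R=\Pi(AA^\dagger)$. To measure it on $[0,T]$, define
$$
\gamma=|\hat R(0)|+\int_0^T\big(|\hat R|+|\partial_\tau\hat R|\big)\,d\tau,\qquad
\nu=\mathbf 1_{\eta\neq0}\sum_{j\ge1}\frac{(C_*\gamma)^{*j}}{j!},
$$
$$
\delta(\epsilon)=\epsilon+\int\min\{1,\epsilon/|\eta|\}\,d\nu(\eta). \tag{6}
$$
Here $\gamma$ and $\nu$ are finite positive measures and $*j$ denotes a convolution power. The constant $C_*$, fixed in Appendix B, depends only on $Q$ and $k$.

**Theorem 1.** *Let $A\in C([0,T];X^6)$ solve Eq. (4), and let*
$$
M\ge\sup_\tau\|A\|_6+\int(1+|\eta|)^4\,d\gamma .
$$
*There is a constant $C_0$, depending only on the coefficients of $V$ and on $k,p,M$, with the following property. If $C_0e^{C_0T}\delta(\epsilon)\le1$, the solution of Eqs. (1) and (5) exists for $0\le\tau\le T$ and satisfies*
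$$
\sup_{x\in\frac12\mathbb Z}\big|w(x,t)-\epsilon(AE+\mathrm{c.c.})\big|\le C_0e^{C_0T}\epsilon\,\delta(\epsilon). \tag{7}
$$
*Moreover:*

1. *In all cases, $\delta(\epsilon)\to0$ as $\epsilon\to0$.*
2. *If $A$ is periodic in $\xi$, then $\delta=O(\epsilon)$.*
3. *If $AA^\dagger$ is the sum of a function of fixed period in $\xi$ and an element of $C^1([0,T];L^1)$, then $\delta=O(\epsilon\log\frac1\epsilon)$.*

The bound controls both strains and velocities. It also covers a ring of $N$ particles when $A$ has period $\epsilon N$ and $kN\in2\pi\mathbb Z$.

## IV. Soliton and Gaussian initial data

### A. Localized envelopes

If $A\in C([0,T];H^7)$, then $\rho=0$ and Eq. (4) is local. Theorem 1 therefore justifies the coupled NLSE description of solitons and Gaussian pulses on the infinite chain, with error $O(\epsilon^2\log\frac1\epsilon)$. This is consistent with the agreement found for these data in Ref. [7].

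### B. Manakov special case

We call the chain a *Manakov lattice* at wave number $k$ if $\mathcal N(A)=g|A|^2A$ for some real $g$. Write $Q_{jl}$ for the vector with components $Q_{ijl}$.

**Proposition 1.** *For $d=2$, the chain is a Manakov lattice if and only if, for all $r\in\mathbb R^2$,*
$$
r\cdot W(r,r,r)=(b+1)|Q(r,r)|^2+g|r|^4,\qquad
g=2(2b-1)\big(|Q_{12}|^2-Q_{11}\cdot Q_{22}\big). \tag{8}
$$

*Proof.* Set
$$
H=\bar A\cdot\mathcal N(A)=\bar A\cdot W(A,A,\bar A)+(b-1)|Q(A,A)|^2-2b|Q(A,\bar A)|^2 .
$$
Since $\mathcal N=\frac12\partial H/\partial\bar A$, the Manakov condition is $H=g|A|^4$. The difference $H-g|A|^4$ is a Hermitian form with real coefficients in $(A_1^2,A_1A_2,A_2^2)$. It vanishes on real vectors exactly when the first identity in (8) holds. In that case it is a multiple of $(A_1\bar A_2-\bar A_1A_2)^2$, and the multiple is the coefficient of $A_1^2\bar A_2^2$:
$$
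W_{1122}+(b-1)Q_{11}\cdot Q_{22}-2b|Q_{12}|^2 .
$$
The first identity gives $3W_{1122}=(b+1)(Q_{11}\cdot Q_{22}+2|Q_{12}|^2)+g$. Hence the multiple vanishes exactly when $g$ has the stated value. ∎

In particular, $g\ne0$ requires $Q\neq0$. The quadratic force that produces the mean stress is therefore present in every nontrivial Manakov lattice.

In our units, the rogue wave lattice of Ref. [7] has $K=0$ and nonzero coefficients
$$
Q_{122}=\tfrac{\sqrt2}4,\qquad W_{1111}=W_{1122}=\tfrac14,\qquad W_{2222}=\tfrac12. \tag{9}
$$
It satisfies (8) at $k=\pi$ with $g=\frac14$. There our $\tau$ equals the slow time of Ref. [7], and the strain envelope is twice the displacement envelope. This recovers the unit nonlinear coefficient used in that paper.

## V. Rogue wave initial data

A unitary transformation removes a prescribed linear coupling from the Manakov system [16], and this has been applied to rogue waves [17]. The same device works here, although the coupling is generated by the wave itself.

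**Proposition 2.** *For a Manakov lattice, let $\Psi\in C([0,T];X^6)$ solve $i\Psi_\tau+\frac12\Psi_{\xi\xi}+g|\Psi|^2\Psi=0$. Then $\rho_0=\langle\Psi\Psi^\dagger\rangle$ is constant. The solution of Eq. (4) with the same initial data is $A=U(\tau)\Psi$, where*
$$
U'=iS(U\rho_0U^\dagger)\,U,\qquad U(0)=1. \tag{10}
$$

*Proof.* We have $\partial_\tau(\Psi\Psi^\dagger)=\frac i2\partial_\xi(\Psi_\xi\Psi^\dagger-\Psi\Psi_\xi^\dagger)$, which has zero mean. Since $S$ is Hermitian, $U$ is unitary and exists for all $\tau$. Thus $|A|=|\Psi|$ and $\rho=U\rho_0U^\dagger$, and substitution gives Eq. (4). ∎

Suppose that $g>0$. Choose a nonzero background vector $e\in\mathbb C^d$ and set $G=g|e|^2$. The vector Peregrine solution peaking at time $\tau_p$ is $\Psi=P(\xi,\tau-\tau_p)\,e$, with
$$
P(\xi,\tau)=\Big[1-\frac{4(1+2iG\tau)}{1+4G\xi^2+4G^2\tau^2}\Big]\exp(iG\tau).
$$

**Theorem 2.** *Let $A=P(\xi,\tau-\tau_p)U(\tau)e$. On any fixed interval $[0,T]$, the error in (7) is $O(\epsilon^2\log\frac1\epsilon)$. For each $\alpha\in(0,1)$ there is $c>0$ such that, for small $\epsilon$, the error is at most $\epsilon^{2-\alpha}$ for $0\le\tau\le c\log\frac1\epsilon$. Both bounds are uniform in $\tau_p$.*

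*Proof.* Let $\ell(\tau)=(\ell_0^2+G\tau^2)^{1/2}$ with $\ell_0=1/(2\sqrt G)$. Apart from a point mass of modulus one at zero, $\hat P$ has a density of modulus $G^{-1/2}e^{-\ell|\eta|}$. Hence $\|A\|_6$ is bounded for all times. Also,
$$
|P|^2-1=\frac{2(\ell^2-\xi^2)}{G(\ell^2+\xi^2)^2}=\frac1G\int|\eta|e^{-\ell|\eta|}e^{i\eta\xi}\,d\eta .
$$
Now $R=(|P|^2-1)\rho(\tau)$, and $\rho$, $\rho'$ and $\ell'$ are bounded. Integrating in time with $\ell\ge\frac12(\ell_0+\sqrt G|\tau|)$ shows that $\gamma$ has density at most $C(1+|\eta|)e^{-\ell_0|\eta|/2}$, independently of $T$ and $\tau_p$. So $M$ is uniformly bounded, and the last paragraph of Appendix C gives $\delta\le C\epsilon\log\frac1\epsilon$ uniformly. Apply Theorem 1 with $c<\alpha/C_0$. ∎

If $\tau_p$ is the midpoint of the long interval, the lattice wave starts and ends within relative distance $O(1/\log\frac1\epsilon)$ of a uniform wave train. In between, its envelope rises to $3+o(1)$ times the background.

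The rotation $U$ can almost never be omitted in an unloaded chain.

**Proposition 3.** *For a Manakov lattice with $d=2$, $g\ne0$, $K=0$ and $p=0$, the matrix $\rho(\tau)$ with $\rho(0)=ee^\dagger$ is nonconstant for almost every $e$.*

*Proof.* The derivative $\rho'(0)=i[S(ee^\dagger),ee^\dagger]$ is polynomial in $e,\bar e$, so it suffices to show that it is not identically zero. If it were, $S(ee^\dagger)e$ would always be a real multiple of $e$. This vector is the $\bar e$-gradient of $b|Q{:}ee^\dagger|^2$, which would then be constant on $|e|=1$. On that sphere,
$$
Q{:}ee^\dagger=\tfrac12(Q_{11}+Q_{22})+\tfrac12z_1(Q_{11}-Q_{22})+z_2Q_{12},
$$
where $(z_1,z_2)=(|e_1|^2-|e_2|^2,\,2\operatorname{Re}e_1\bar e_2)$ fills the unit disc. An affine map of constant length on a disc is constant. Thus $Q_{12}=0$ and $Q_{11}=Q_{22}$. Full symmetry gives $Q=0$, contradicting $g\neq0$. ∎

For these backgrounds, the uncorrected Manakov prediction has an error of order $\epsilon$, the size of the wave itself.

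## VI. Energy exchange

### A. A closed equation for the energies

Let $\mathcal E_j$ be the average over $n$ of $\frac12(\dot u_{n,j}^2+r_{n,j}^2)$. The omitted potential terms are $O(\epsilon^3)$, so it does not matter how they are divided between the channels.

**Theorem 3.** *For a Manakov lattice and any solution covered by Theorem 1, with $T$ fixed,*
$$
\mathcal E_j=2\epsilon^2\rho_{jj}(\tau)+O(\epsilon^2\delta),\qquad \rho'=i[S(\rho),\rho]. \tag{11}
$$

*Proof.* The quantity $\mathcal E_j$ is the average of $w_j^2$ over $\frac12\mathbb Z$. The average of $f(\xi)E^l$ comes only from point masses of $\hat f$ with $\epsilon\eta-lk\in4\pi\mathbb Z$. For $l=0,\pm2$ these have $|\eta|\ge2k/\epsilon$, except when $l=\eta=0$. Their contribution is therefore $O(\epsilon\|f\|_1)$, and (7) gives the first formula. The second is the mean of
$$
\partial_\tau(AA^\dagger)=\tfrac i2\partial_\xi(A_\xi A^\dagger-AA_\xi^\dagger)+i[S,AA^\dagger]. \qquad∎
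$$

The exchange thus depends only on the initial matrix $\rho(0)$. For a Peregrine wave it is driven entirely by the background. If $K=0$ and the preload is $p=-b\,Q{:}\rho(0)$, then $S=0$ and $U=1$. A static strain of order $\epsilon^2$ therefore stops the exchange at leading order and restores the Manakov dynamics.

### B. The transfer observed in Ref. [7]

Take the lattice (9) with $k=\pi$ and $p=0$. Write $I=\operatorname{tr}\rho$, $\rho_{22}=Is$ and $\rho_{12}=I(X+iY)$, so that $s$ is the rotational fraction of the energy. With $G=I/4$,
$$
S=G\begin{pmatrix}0&2X\\2X&s\end{pmatrix},\qquad
s'=-4GXY,\quad X'=GsY,\quad Y'=GX(3s-2).
$$
These equations conserve $s^2+4X^2$ and $X^2+Y^2-s(1-s)$.

For a real background vector with $s(0)=s_0$, put $s_1=\sqrt{s_0(4-3s_0)}$ and $s_2=\frac43-s_0$. The invariants give $4X^2=s_1^2-s^2$ and $4Y^2=3(s-s_0)(s_2-s)$. Hence
$$
(s')^2=3G^2(s_1^2-s^2)(s-s_0)(s_2-s).
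$$
For $0<s_0<\frac13$, the fraction oscillates between $s_0$ and $s_1$ according to
$$
\frac{s-s_0}{s+s_1}=\frac{s_1-s_0}{2s_1}\operatorname{sn}^2(\Omega\tau\,|\,m_*), \tag{12}
$$
$$
\Omega=G\sqrt{\tfrac32s_1(s_2-s_0)},\qquad m_*=\frac{(s_1-s_0)(s_1+s_2)}{2s_1(s_2-s_0)}.
$$
The period is $2\mathbf K(m_*)/\Omega$, where $\mathbf K$ is the complete elliptic integral of the first kind.

Reference [7] uses amplitude parameters $P_1=0.2$ and $P_2=0.02$, so $s_0=1/101$. The phase and width of its Peregrine formula give $G=4(P_1^2+P_2^2)=0.1616$. (The printed amplitude prefactor is half of what this phase and width require; we follow the phase and width.) Its main text mentions no preload, so we take $p=0$.

Then $s_1=\sqrt{401}/101$, $m_*\approx0.550$, $\Omega\approx0.1010$ and $\mathbf K\approx1.899$. Shifting the initial time to $\tau=-5$, as in that simulation, gives the following values.

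| Quantity | Eq. (12) | Reported in Ref. [7] |
|---|---|---|
| Maximum of $\mathcal E_2/\mathcal E_1$ | 0.247 | about 1/4 |
| Time of this maximum | 13.8 | about 14 |
| Time of the next minimum | 32.6 | about 32 |
| Rotational peak relative to the Manakov value | 1.87 | about 2 |
| Axial peak relative to the Manakov value | 0.987 | slightly below 1 |

We have not estimated $C_0$, so this comparison at $\epsilon=0.09$ is a consistency check rather than a consequence of the error bound.

### C. Complete conversion

Other lattices transfer all of the energy. Take $K=0$, $p=0$, $Q_{112}=Q_{122}=\kappa\neq0$ and $Q_{111}=Q_{222}=0$, with $W$ given by (8). Then $g=4(2b-1)\kappa^2>0$. With $z=1-2s$ and $\Gamma=2b\kappa^2I$, Eq. (11) reads
$$
z'=4\Gamma(4X+1)Y,\qquad X'=-\Gamma zY,\qquad Y'=-\Gamma z(3X+1).
$$
A purely axial background has $(z,X,Y)=(1,0,0)$, and $z^2+(4X+1)^2=2$ is conserved. Setting $z=\sqrt2\sin\vartheta$ and $4X+1=\sqrt2\cos\vartheta$ gives $\vartheta'=4\Gamma Y$ and
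$$
\vartheta''=-\Gamma^2(3\sin2\vartheta+\sqrt2\sin\vartheta),\qquad \vartheta(0)=\tfrac\pi4,\quad\vartheta'(0)=0 .
$$
The force is odd and strictly restoring for $0<|\vartheta|\le\pi/4$. Hence $\vartheta$ reaches $-\pi/4$ at a finite time $\tau_c$, where $s=1$.

Choose $\tau_p$ in Theorem 2 to be an odd multiple of $\tau_c$. The chain then starts with no rotational motion at all, yet its rogue peak is purely rotational up to a relative error $O(\epsilon\log\frac1\epsilon)$.

## VII. Conclusions and future work

We have proved that modulated waves in the coupled lattice follow Eq. (4). For localized data this justifies the local coupled NLSE description. On a background, the mean stress adds a leading-order term. In Manakov lattices this term rotates the components according to Eq. (11), which accounts for the previously observed transfer and allows both complete conversion and suppression by a preload.

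Our results hold for long but finite times. They do not cover envelopes with different limits at $\xi=\pm\infty$, or channels whose sound speeds differ at order one. These cases, and the removal of the logarithm from the error bound, are natural next problems.

## Appendix A: A Gardner transformation and a stability estimate

Let $\mathcal B$ be the algebra of functions on $\frac12\mathbb Z$ of the form $\int_{\mathbb R/4\pi\mathbb Z}e^{i\zeta x}\,d\hat f(\zeta)$. Its norm $\|f\|$ is the total variation of $\hat f$ and dominates the supremum norm. Shifts and multiplication by $\sigma$ are isometries. So is $e^{-tD}$, since $D$ has symbol $2i\sin(\zeta/2)$. The power series of $F$ converges near zero in $\mathcal B$, so Eq. (3) is an ordinary differential equation there.

For $\epsilon\le\mu\le1$, define
$$
|||f|||=\|(D+\mu)^{-1}f\| .
$$
A wave-number-dependent weight of this kind was used in Ref. [8]. From the symbol,
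$$
\tfrac13\|f\|\le|||f|||\le\mu^{-1}\|f\|,\qquad |||Df|||\le\|f\|,\qquad |||\sigma f|||=|||f|||. \tag{A1}
$$
For envelopes $f(\xi)$,
$$
\|fE^j\|\le\|f\|_0,\qquad |||fE^{\pm1}|||\le(2/\omega)\|f\|_1. \tag{A2}
$$
To see the second bound, note that $|\mu+2i\sin\frac12(\epsilon\eta\mp k)|$ is at least $\omega/2$ when $\epsilon|\eta|\le\omega/2$. Otherwise it is at least $\epsilon\ge\omega/(2|\eta|)$.

**Lemma.** *There are $c_0,\mu_0,C>0$, depending only on the coefficients of $V$, with the following property. Let $\epsilon\le\mu\le\mu_0$, and let $w,\tilde w\in C^1([0,t_1];\mathcal B)$ be real, with $|||w|||,|||\tilde w|||\le c_0\mu$ and $\operatorname{Res}(w)=0$. Then*
$$
|||(w-\tilde w)(t)|||\le3e^{C\mu^2t}\Big(|||(w-\tilde w)(0)|||+\int_0^t|||\operatorname{Res}(\tilde w)|||\,dt'\Big).
$$

*Proof.* Write $y_j=y(x+j/2)$, and abbreviate $Q(y_i,y_j)$ by $y_iy_j$. Define a symmetric bilinear map by
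$$
B(y,y)(x)=\begin{cases}-y_0^2-\frac12(y_1^2+y_{-1}^2),&x\in\mathbb Z,\\[2pt]-y_0(y_1+y_{-1}),&x\notin\mathbb Z.\end{cases}
$$
It satisfies $\|B(y,y')\|\le\beta\|y\|\|y'\|$ for some $\beta\ge1$. It also satisfies the exact identity
$$
2B(y,Dy)-DB(y,y)=\tfrac12D\chi Q(Dy,Dy). \tag{A3}
$$
Indeed, at integer $x$ the right side vanishes, while both $2B(y,Dy)$ and $DB(y,y)$ equal $y_{-1}(y_0+y_{-2})-y_1(y_0+y_2)$. At noninteger $x$, both sides equal $\frac12(y_2^2-y_{-2}^2)-y_0(y_2-y_{-2})$.

Make the change of variables
$$
w=(D+\mu)y+B(y,y),
$$
that is, $(D+\mu)^{-1}w=\Phi(y):=y+(D+\mu)^{-1}B(y,y)$. On the ball $\|y\|\le\mu/(4\beta)$ we have $\|\Phi'(y)-1\|\le\frac12$, so $\Phi$ changes distances by a factor between $\frac12$ and $\frac32$. By the contraction principle, it has a smooth inverse on the ball of radius $c_0\mu$, where $c_0=1/(8\beta)$.

For any time-dependent $w$ with $|||w|||\le c_0\mu$, identity (A3) gives
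$$
\partial_ty+Dy+\mathcal H(y)=\Phi'(y)^{-1}(D+\mu)^{-1}\operatorname{Res}(w),
$$
$$
\mathcal H(y)=\Phi'(y)^{-1}(D+\mu)^{-1}D\chi\big[F(w)-\tfrac12Q(Dy,Dy)\big].
$$
On the ball, $w-Dy=\mu y+B(y,y)$ has size $O(\mu^2)$ and Lipschitz constant $O(\mu)$. The square bracket therefore has size $O(\mu^3)$ and Lipschitz constant $O(\mu^2)$. The operator $(D+\mu)^{-1}D\chi$ has norm at most one. Finally, $\Phi'(y)^{-1}$ has norm at most two and Lipschitz constant at most $8\beta/\mu$.

It follows that $\mathcal H$ has Lipschitz constant $C\mu^2$. Subtract the equations for $y$ and $\tilde y$, and apply Duhamel's formula with $e^{-tD}$ and Gronwall's inequality. Returning to $w$ gives the claim. ∎

## Appendix B: The radiated sound

From now on, constants depend only on the coefficients of $V$ and on $k,p,M$. Put $\delta_1=(1+T)\delta$. The hypothesis of Theorem 1 ensures $\delta_1\le1$.

Set
$$
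v_\pm=\frac{4(\pm1-\lambda)}\omega\ne0,\qquad a_\pm=\frac1{2(1\mp\lambda)},\qquad q=Q(A,\bar A),
$$
and note that $a_++a_-=b$. Define the matrix $J$ by $Jh=2iQ(Q(A,h),\bar A)+\mathrm{c.c.}$ for real $h$. Then
$$
J=-4\big[Q(\operatorname{Re}A,\cdot),\,Q(\operatorname{Im}A,\cdot)\big]
$$
is real and antisymmetric. Both $q$ and $J$ are linear functions of $AA^\dagger$.

Let $h_\pm$ solve the linear system
$$
\partial_\tau h_\pm+\frac{v_\pm}\epsilon\partial_\xi h_\pm=a_\pm\Pi(q_\tau+Jh),\qquad h=h_++h_-,\qquad h_\pm(0)=a_\pm\Pi q(0). \tag{B1}
$$
The solution is real, has zero mean, and lies in $C([0,T];X^4)\cap C^1([0,T];X^3)$.

Move the term $a_\pm\langle J\rangle h$ to the left side. On each Fourier mode, the left side then generates a unitary evolution for the norm $(\sum_\pm|h_\pm|^2/a_\pm)^{1/2}$, because $\langle J\rangle$ is antisymmetric. The remaining right side is $a_\pm\Pi(q_\tau+(\Pi J)h)$. Iterating Duhamel's formula, and using the commutativity of convolution in the time-ordered integrals, gives the inequality of measures
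$$
|\hat h_\pm(\tau)|\le\mathbf 1_{\eta\ne0}\sum_{j\ge0}\frac{(C'\gamma)^{*(j+1)}}{j!},
$$
where $C'$ depends only on $Q$ and $k$. Since $j^2\le4^j$, we can fix $C_*$ so that $\nu$ dominates both this sum and the time integral of the absolute Fourier transform of the remaining right side.

Let $\theta_\pm=\int_0^\tau h_\pm\,d\tau'$ and $\theta=\theta_++\theta_-$. Clearly $|\hat\theta_\pm|\le T\nu$. Integrating (B1) in time also gives $|v_\pm\eta/\epsilon|\,|\hat\theta_\pm|\le C(1+T)\nu$. Therefore
$$
|\hat\theta_\pm|\le C(1+T)\min\{1,\epsilon/|\eta|\}\,\nu .
$$
Since $\int(1+|\eta|)^4d\nu\le e^{C_*M}$, splitting the integral at $|\eta|=1$ and using (B1) yields
$$
\|\theta\|_4\le C\delta_1,\qquad \|h_\pm\|_4+\epsilon\|\partial_\tau h_\pm\|_3\le C. \tag{B2}
$$

Now define
$$
Z=A+2iQ(A,\theta),\qquad m_\pm=\tfrac12p+h_\pm-a_\pm\Pi Q(Z,\bar Z),\qquad m=m_++m_- ,
$$
$$
\begin{aligned}
F_1&=KZ+Q(Z,m)+\tfrac12(b-1)Q(\bar Z,Q(Z,Z))+\tfrac12W(Z,Z,\bar Z),\\
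F_2&=\tfrac12Q(Z,Z),\\
F_3&=(b-1)Q(Z,F_2)+\tfrac16W(Z,Z,Z).
\end{aligned}
$$
By (B2), we have $Z=A+O(\delta_1)$ and $Z_\tau=A_\tau+2iQ(A,h)+O(\delta_1)$ in $X^4$. Also,
$$
2F_1=\mathcal N(Z)+S(\langle ZZ^\dagger\rangle)Z+2Q(Z,h).
$$
The terms containing $h$ cancel in $iZ_\tau+2F_1$ up to $O(\delta_1)$, so Eq. (4) gives
$$
\|iZ_\tau+\tfrac12Z_{\xi\xi}+2F_1\|_1\le C\delta_1. \tag{B3}
$$
Similarly, $\partial_\tau Q(Z,\bar Z)=q_\tau+Jh+O(\delta_1)$. Using (B1) and $(\pm1-\lambda)a_\pm=\pm\frac12$, we obtain
$$
\big\|\tfrac14\omega\epsilon\,\partial_\tau m_\pm+(\pm1-\lambda)\partial_\xi m_\pm\pm\tfrac12\partial_\xi Q(Z,\bar Z)\big\|_0\le C\epsilon\delta_1. \tag{B4}
$$

## Appendix C: Proof of Theorem 1

**The approximation.** Put $\omega_j=2\sin(jk/2)$. The chain rule and Taylor expansion of the symbol of $D$ give
$$
\begin{aligned}
\partial_t(fE^j)&=\big[ij\omega f-\epsilon\lambda f_\xi+\tfrac14\omega\epsilon^2f_\tau\big]E^j,\\
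D(fE^j)&=\big[-i\omega_jf+\epsilon\cos\tfrac{jk}2\,f_\xi-\tfrac i8\omega_j\epsilon^2f_{\xi\xi}+\cdots\big]E^j.
\end{aligned} \tag{C1}
$$
Stopping the second expansion before order $\epsilon^l$ leaves a remainder bounded in $X^s$ by $C\epsilon^l\|f\|_{s+l}$.

Let $\Delta_j^\pm=j\omega\mp\omega_j$. For $j\ge2$ these numbers are nonzero, because $|\sin(jk/2)|<j\sin(k/2)$. Also $\Delta_1^-=2\omega\neq0$. Define
$$
Y_1^+=0,\qquad Y_1^-=-\frac{iF_1}{2\Delta_1^-},\qquad Y_3^\pm=\pm\frac{iF_3}{2\Delta_3^\pm},
$$
$$
Y_2^\pm=\pm\frac i{2\Delta_2^\pm}\Big(1+i\epsilon\,\frac{\pm\cos k-\lambda}{\Delta_2^\pm}\,\partial_\xi\Big)F_2,
$$
and set $Y_\pm=\epsilon^3Y_1^\pm E+\epsilon^2Y_2^\pm E^2+\epsilon^3Y_3^\pm E^3+\mathrm{c.c.}$ The approximation is $\tilde w=w_++\sigma w_-$, where
$$
w_+=\epsilon(ZE+\mathrm{c.c.})+\epsilon^2m_++DY_+,\qquad w_-=\epsilon^2m_-+DY_- .
$$
By (A1), (A2) and (B2), uniformly for $\epsilon\le\mu\le1$,
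$$
|||\tilde w|||\le C_1\epsilon,\qquad \|\tilde w-\epsilon(AE+\mathrm{c.c.})\|\le C\epsilon\delta_1. \tag{C2}
$$

**The residual.** Let $\tilde r=w_++w_-$. Since $D\sigma=-\sigma D$ and $\chi F(\tilde w)=\chi F(\tilde r)$,
$$
\operatorname{Res}(\tilde w)=\mathrm{Res}_++\sigma\,\mathrm{Res}_-,\qquad
\mathrm{Res}_\pm=(\partial_t\pm D)w_\pm\pm\tfrac12DF(\tilde r).
$$
From $\omega_2=2\omega\lambda$ we get $\frac12\omega_2(1/\Delta_2^+-1/\Delta_2^-)=b-1$. Hence, in $\mathcal B$,
$$
\tilde r=\epsilon(ZE+\mathrm{c.c.})+\epsilon^2m+\epsilon^2\big((b-1)F_2E^2+\mathrm{c.c.}\big)+O(\epsilon^3),
$$
$$
F(\tilde r)=\epsilon^2Q(Z,\bar Z)+\big(\epsilon^3F_1E+\epsilon^2F_2E^2+\epsilon^3F_3E^3+\mathrm{c.c.}\big)+O(\epsilon^4).
$$
The residual splits into three parts.

1. The carrier part of $\mathrm{Res}_+$ is $\epsilon(\partial_t+D)(ZE)+\frac12\epsilon^3D(F_1E)$ and its conjugate. By (C1), this expression equals
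$$
-\tfrac i4\omega\epsilon^3\big[iZ_\tau+\tfrac12Z_{\xi\xi}+2F_1+O(\epsilon)\big]E,
$$
with the remainder measured in $X^1$. By (B3) and (A2), its triple norm is $O(\epsilon^3\delta_1)$.

2. The slow parts are $\epsilon^2[(\partial_t\pm D)m_\pm\pm\frac12DQ(Z,\bar Z)]$. For $j=0$, (C1) gives $Df=\epsilon f_\xi+O(\epsilon^3\|f\|_3)$. By (B4), these parts are $O(\epsilon^4\delta_1)$ in $\mathcal B$. By (A1), their triple norm is $O(\epsilon^3\delta_1)$.

3. The remaining terms have the form $Df$ with $\|f\|\le C\epsilon^4$. Indeed, by (C1), $(\partial_t\pm D)Y_\pm$ cancels the remaining harmonics of $\pm\frac12F(\tilde r)$ through order $\epsilon^3$. For $Y_1^-$ this uses $\epsilon\|\partial_\tau F_1\|_0\le C$, which follows from (B2). By (A1), the triple norm of these terms is $O(\epsilon^4)$.

Altogether,
$$
|||\operatorname{Res}(\tilde w)|||\le C\epsilon^3\delta_1. \tag{C3}
$$

**The error.** At $t=0$ we have $Z=A$ and $m_\pm=p/2$. Since $1-e^{-ik}=i\omega e^{-ik/2}$, the data (5) give
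$$
w(0)=\epsilon^2\chi p+\big[\epsilon AE+\epsilon^2(f_1+\sigma f_2)E+\mathrm{c.c.}\big],\qquad \|f_1\|_1+\|f_2\|_1\le C.
$$
Thus $|||(w-\tilde w)(0)|||\le C\epsilon^2$ by (A1) and (A2).

Choose $\mu=\epsilon\max\{1,2C_1/c_0\}$, so that $|||\tilde w|||\le c_0\mu/2$. For large $C_0$, the hypothesis of the theorem guarantees $\mu\le\mu_0$ and $|||w(0)|||<c_0\mu$. As long as $|||w|||\le c_0\mu$ and $t\le4T/(\omega\epsilon^2)$, the Lemma and (C3) give
$$
|||w-\tilde w|||\le Ce^{CT}(\epsilon^2+T\epsilon\delta_1)\le C_2e^{C_2T}\epsilon\delta .
$$
For large $C_0$, the right side is at most $c_0\mu/4$. The condition on $w$ therefore persists, and the solution continues to $\tau=T$. Together with (A1) and (C2), this proves (7).

**The rates.** The measure $\nu$ is finite and has no mass at zero, so dominated convergence gives $\delta\to0$. If $A$ has period $L$, then $\nu$ is supported in $|\eta|\ge2\pi/L$, and $\delta=O(\epsilon)$.

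In the third case, $\gamma$ consists of point masses on $(2\pi/L)\mathbb Z$ and a part with density bounded by some $B_0$. The convolution $\gamma^{*j}$ has the same structure, with density at most $jB_0\gamma(\mathbb R)^{j-1}$. Hence $\nu$ consists of point masses away from zero and a bounded density. Equation (6) then gives $\delta=O(\epsilon\log\frac1\epsilon)$. ∎
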